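\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[top=72pt,bottom=96pt,left=72pt,right=72pt]{geometry}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\P{\mathrm{P}}
\def\e{\varepsilon}
\def\End{\mathrm{End}}
\def\Gr{\mathrm{Gr}}
\def\id{\mathrm{id}}
\def\Im{\mathrm{Im}\,}
\def\Re{\mathrm{Re}\,}
\def\Ric{\mathrm{Ric}}
\def\Sp{\mathrm{Sp}}
\def\tr{\mathrm{tr}\,}
\def\dv{\mathrm{div}\,}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}
\title{Integral Gaps for the Quaternionic Bisectional Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study the pointwise minimum $k$ of the quaternionic bisectional curvature on compact quaternion--Kähler orbifolds of dimension $4n\geq8$, scaled so that $k=1$ on $\H\P^n$. If the orbifold is not locally isometric to $\H\P^n$, we show that the $L^{2n}$--mean of $1-k$ is at least $2$, and that the mean of $k$ is at most $-1$ plus a dimensional constant times its variance. In both inequalities equality characterizes the remaining Wolf spaces and their quotients. We also obtain an explicit $L^2$--gap for the hyperkähler part of the curvature, with no assumption on the volume or the singularities. Examples show that the threshold $-1$ and the exponent $2$ are optimal.
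\end{abstract}
\maketitle

\section{Introduction}

A Riemannian metric in dimension $4n\geq8$ is called quaternion--Kähler if $\End\,TM$ has a parallel subbundle which is locally spanned by orthogonal almost complex structures $I,J,K$ with $IJ=K$. Such a metric is Einstein. Its curvature is a sum $R=R^{\H\P}+W$ of a multiple of the curvature of $\H\P^n$ and a tensor $W$ of hyperkähler type. We only consider positive scalar curvature, normalized to be $\kappa=8n(n+2)$.

The symmetric examples are the Wolf spaces \cite{wolf}. LeBrun and Salamon \cite{LS} conjectured that there are no other compact manifolds of this kind, and proofs have recently appeared in the preprints \cite{OAI,HLW,Ye}. For orbifolds the statement is false. There are infinitely many non--symmetric compact examples in every dimension \cite{GL}, and every compact $3$--Sasakian manifold fibres over a quaternion--Kähler orbifold \cite{BGM}. In this larger class it remains a problem to single out the Wolf spaces by their curvature.

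Chow and Yang \cite{CY} introduced the quaternionic bisectional curvature, which in our normalization reads
$$
K_{\H,I}(X,Y)\;=\;R(X,IX,IY,Y)+g(JX,Y)^2+g(KX,Y)^2\ .
$$
Let $k(p)$ be its minimum over all $I$ and all unit vectors $X,Y\in T_pM$. Macia, Semmelmann and Weingart \cite{MSW} proved that $k\geq0$ characterizes $\H\P^n$, and that $K_{\H,I}$ takes the value $-1$ on every other Wolf space. The maximum principle of Berger \cite{berger}, in the form given by Brendle \cite{brendle}, shows that already $k>-1$ forces $W=0$. Brendle and Semmelmann \cite{BS} proved that non--negative sectional curvature implies symmetry (see also \cite{MoSW}), and their treatment of the borderline case applies to $k\geq-1$ as well. These last two arguments work on orbifolds, but they need a curvature bound at every point.

In this article we replace the pointwise bounds by sharp integral bounds. All integrals and $L^p$--norms refer to the Riemannian measure {\it normalized to total mass one}. Let $M$ be a compact quaternion--Kähler orbifold which is not locally isometric to $\H\P^n$, and put $\bar k=\int k$. Our main results are
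\begin{equation}\label{mainineq}
\|\,1-k\,\|_{L^{2n}}\;\geq\;2
\qquad\text{and}\qquad
\bar k\;\leq\;-1\;+\;C_n\int(k-\bar k)^2\ ,
\end{equation}
where $C_n$ depends only on $n$. Equality in either inequality holds exactly if $M$ is locally isometric to a Wolf space (Theorems \ref{first} and \ref{second}). On the way we prove (Theorem \ref{gap}) that
\begin{equation}\label{l2}
\int|W|^2\;>\;\frac49\,n^2\ .
\end{equation}
No bound on the volume or on the local groups is assumed. For manifolds these statements would also follow from the LeBrun--Salamon conjecture, which we do not use.

The results are optimal in three respects (Section \ref{examples}). There are non--symmetric orbifolds on which $k$ is uniformly as close to $-1$ as we please. For $p<2$ there is no $L^p$--gap at all, and the variance in \eqref{mainineq} cannot be replaced by the $p$--th moment. Finally the bound \eqref{l2} has the correct order in $n$. We have not been able to decide whether $\|1-k\|_{L^p}\geq2$ holds with this exact constant for $2\leq p<2n$, and we do not determine the best constant in \eqref{l2}.

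The model for these results is the $L^2$--gap of Gursky and LeBrun \cite{GuL} for $W^+$ on Einstein $4$--manifolds. Our first inequality follows their strategy. It rests on a refined Kato inequality for the largest holomorphic sectional curvature of $W$, whose four--dimensional counterpart concerns the top eigenvalue of $W^+$ (compare \cite{lebrun}). For $n\geq2$ the exponent $2$ is below the range of the Sobolev inequality, and we reach it through a monotonicity formula for the heat flow of $|W|^2$. This formula is proved by Hamilton's method for Harnack inequalities. It is related to his monotonicity formula for Yang--Mills fields \cite{hamilton} and to the estimates of Ni and Niu \cite{NN} for positive forms on Kähler manifolds. Both of these require curvature positivity, whereas here no condition on $W$ is needed.

\section{Curvature of Quaternion--Kähler Orbifolds}

Throughout, $M$ is a compact connected quaternion--Kähler orbifold of dimension $4n\geq8$ with $\Ric=2(n+2)g$. Local calculations take place in uniformizing charts. We write $\Delta=\tr\nabla^2$, and the norm of a tensor is the square root of the sum of the squares of all its components. We also write $I_1,I_2,I_3$ for $I,J,K$, and $\H X$ for the quaternionic line through $X$.

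\subsection{The curvature quartic}
With our normalization
$$
R^{\H\P}(X,Y,Y,X)\;=\;\tfrac12\Big(|X\wedge Y|^2+3\sum_ag(I_aX,Y)^2\Big)\ .
$$
Fix $I,J,K$ at a point $p$ and regard $T_pM$ as a Hermitian vector space by means of $I$, so that $J$ is antilinear. Then $W$ is a Ricci--flat Kähler curvature tensor. According to \cite{salamon} there is a symmetric complex $4$--linear form $q$ with
$$
W(X,IX,IY,Y)=q(X,JX,Y,JY)\ ,\qquad
q(JX_1,\ldots,JX_4)=\overline{q(X_1,\ldots,X_4)}\ .
$$
In a unitary basis $W_{a\bar bc\bar d}=q(E_a,JE_b,E_c,JE_d)$, and $|W|=2|q|$. The Kähler identity $W(X,Y,Y,X)+W(X,IY,IY,X)=q(X,JX,Y,JY)$ has a right hand side which changes sign under $Y\mapsto JY$. Hence, for an orthonormal basis $e_1,\ldots,e_4$ of a quaternionic line $L$,
\begin{equation}\label{trace}
\sum_iW(X,e_i,e_i,X)=0\ ,\qquad
\sum_iR(X,e_i,e_i,X)=2|X|^2+4|X_L|^2\ ,
\end{equation}
where $X_L$ is the projection of $X$ to $L$.

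The tensor $\nabla_YW$ is again of hyperkähler type, and we denote its quartic by $\nabla_Yq$. Splitting it into the parts which are linear and antilinear in $Y$ gives
\begin{equation}\label{bianchi}
(\nabla_Yq)(X_1,\ldots,X_4)=P(Y,X_1,\ldots,X_4)+\overline{P(Y,JX_1,\ldots,JX_4)}
\end{equation}
with $P$ complex multilinear. By the second Bianchi identity $P$ is symmetric in its first two arguments, hence totally symmetric.

We will use the equation
\begin{equation}\label{bochner}
\Delta W\;=\;4(n+2)\,W-Q(W)
\end{equation}
from \cite[Section 4]{brendle}. Here $Q$ is the quadratic term in the evolution of the curvature under the Ricci flow. For Kähler curvature tensors it reads (see \cite{mok})
$$
Q(W)_{a\bar bc\bar d}=2\sum_{r,s}\big(W_{a\bar br\bar s}W_{s\bar rc\bar d}
+W_{a\bar dr\bar s}W_{s\bar rc\bar b}-W_{a\bar rc\bar s}W_{r\bar bs\bar d}\big)\ .
$$
Each of the three sums is a product of two matrices of norm $|q|$, and therefore
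\begin{equation}\label{qnorm}
|Q(W)|\;\leq\;12\,|q|^2\;=\;3\,|W|^2\ .
\end{equation}

\subsection{Quaternionic bisectional curvature}
For unit vectors $X$ we define
$$
h(I,X):=W(X,IX,IX,X)\ ,\qquad \mu(p):=\max_{I,\;X\in T_pM}h(I,X)\ .
$$
By \eqref{trace} we have $\sum_ah(I_a,X)=0$. So $\mu\geq0$, and $\mu(p)=0$ forces $h=0$ and thus $W=0$ at $p$. By homogeneity and compactness there is a constant $A_n$ with $|W|\leq A_n\mu$. Inserting $R^{\H\P}$ into the definition of $K_{\H,I}$ gives, for unit vectors,
$$
K_{\H,I}(X,Y)\;=\;q(X,JX,Y,JY)+1+g(X,Y)^2+g(IX,Y)^2\ .
$$
In particular $K_{\H,I}(X,JX)=1-h(I,X)$ and $K_{\H,I}\geq1-|q|$. Altogether
\begin{equation}\label{compare}
A_n^{-1}\,|W|\;\leq\;\mu\;\leq\;1-k\;\leq\;\tfrac12\,|W|\ .
\end{equation}

\begin{Lemma}[Bisectional Curvature of Wolf Spaces]\label{wolfk}
We have $k=1$ on $\H\P^n$ and $k=-1$ on every other Wolf space.
\end{Lemma}

\proof
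The first claim is contained in \eqref{compare}. On the other Wolf spaces $k\leq-1$ by \cite[Theorem 4.3]{MSW}. For the reverse inequality recall that the curvature operator of a Wolf space is non--negative and acts by $2n$ on the span of the three Kähler forms. Hence $R(X,Y,Y,X)\geq\sum_ag(I_aX,Y)^2$ (compare \cite{MoSW}). Let $X,Y$ be unit vectors and $s=g(JX,Y)^2+g(KX,Y)^2\leq1$. By \cite[Proposition 3.4]{MSW},
$$
R(X,IX,IY,Y)+4s\;=\;R(X,Y,Y,X)+R(X,IY,IY,X)\;\geq\;2s\ .
$$
Thus $K_{\H,I}(X,Y)\geq-s\geq-1$.
\qed

\subsection{A refined Kato inequality}
Fix $I,J,K$ and a unit vector $X$, and put $h=h(I,X)$. The Hermitian form $b(\xi,\eta):=q(X,JX,\xi,J\eta)$ satisfies $b(X,X)=h$ and $b(J\eta,J\xi)=-b(\xi,\eta)$. For $\xi\perp X,IX$ we expand
$$
h\Big(I,\frac{X+s\xi}{|X+s\xi|}\Big)\;=\;h+4s\,\Re b(\xi,X)+\frac{s^2}2\,H(\xi)+O(s^3)\ ,
$$
where $H(\xi)=8b(\xi,\xi)+4\Re q(\xi,\xi,JX,JX)-4h|\xi|^2$. In particular
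\begin{equation}\label{hess}
H(\xi)+H(I\xi)\;=\;16\,b(\xi,\xi)-8h\,|\xi|^2\ .
\end{equation}
The following estimate is due to Brendle \cite{brendle}, and to Brendle and Semmelmann \cite{BS} for $\e>0$. We include the short proof.

\begin{Lemma}[Estimate of the Quadratic Term]\label{reaction}
Suppose that $h\geq0$, and that the function $h(I,\cdot)$ on the unit sphere has gradient of length at most $\e$ and Hessian at most $\e g$ at $X$. Then
$$
Q(W)(X,IX,IX,X)\;\leq\;6h^2+(2n-2)\big(h+\tfrac\e4\big)^2+\e^2\ .
$$
\end{Lemma}

\proof
Take a unitary basis with $E_1=X$ and $E_2=JX$. The left hand side equals $4|b|^2-2\sum_{r,s}|W_{1\bar r1\bar s}|^2\leq4|b|^2-2h^2$. The first two diagonal entries of $b$ are $\pm h$. The rest of the first column has length at most $\e/4$, and by the symmetries of $b$ the same holds for the second column and the first two rows. On $(\H X)^\perp$ we have $b\leq h/2+\e/8$ by \eqref{hess}. Applying $J$ gives $b\geq-h/2-\e/8$ there. Hence $|b|^2\leq2h^2+(2n-2)(h/2+\e/8)^2+\e^2/4$.
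\qed

\medskip
Locally $\mu$ is the maximum of a compact family of smooth functions. So it is Lipschitz and semiconvex, and it is twice differentiable almost everywhere by Alexandrov's theorem.

\begin{Proposition}[Refined Kato Inequality]\label{kato}
At every point where $\mu$ is positive and twice differentiable,
$$
\Delta\mu\;\geq\;2(n+2)\,\mu\,(2-\mu)\;+\;\frac23\,\frac{|\nabla\mu|^2}\mu\ .
$$
\end{Proposition}

\proof
Choose $I,J,K$ and $X$ at this point with $h(I,X)=\mu$. Then $X$ is an eigenvector of $b$ with eigenvalue $\mu$, and $JX$ is one with eigenvalue $-\mu$. Let $Y$ be a tangent vector and $\xi\perp X,IX$. Transport $I,J,X,\xi$ parallelly along the geodesic $\exp(sY)$ and evaluate $h$ on $I$ and $(X+s\xi)/|X+s\xi|$. The resulting function of $s$ touches $\mu(\exp(sY))$ from below at $s=0$. With $G(Y):=P(Y,X,X,JX,JX)$ we obtain $g(\nabla\mu,Y)=2\Re G(Y)$ from \eqref{bianchi}, and
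\begin{equation}\label{barrier}
\nabla^2_{Y,Y}\mu\;\geq\;(\nabla^2_{Y,Y}W)(X,IX,IX,X)+8\,\Re(\nabla_Yq)(\xi,X,JX,JX)+H(\xi)\ .
\end{equation}

Decompose an arbitrary vector as $v=v_1+v_2+w$ with $v_1\in\C X$, $v_2\in\C JX$ and $w\perp\H X$. Define $\eta$ and $\zeta$ by
$$
\eta=v_2+\tfrac12w\ ,\qquad J\zeta=v_1+\tfrac12w\ .
$$
Both are orthogonal to $\C X$, and $\eta+J\zeta=v$. We sum \eqref{barrier} over an orthonormal basis beginning with $X,IX,JX,IJX$. For these four vectors we take $\xi=\eta,-I\eta,\zeta,I\zeta$ respectively, and for all others $\xi=0$.

By \eqref{bianchi} the middle term of \eqref{barrier} equals
$$
8\,\Re\big[\,P(Y,\xi,X,JX,JX)+P(Y,J\xi,JX,X,X)\,\big]\ .
$$
For $Y=X,IX$ the second summands cancel and the first ones both equal $G(\eta)$, since $P$ is symmetric. For $Y=JX,IJX$ the first summands cancel and the second ones both equal $G(J\zeta)$. So the middle terms add up to $16\,\Re G(v)=8\,g(\nabla\mu,v)$.

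Next $b(\zeta,\zeta)=-b(J\zeta,J\zeta)$ gives $b(\eta,\eta)+b(\zeta,\zeta)=-\mu(|v_1|^2+|v_2|^2)$. By \eqref{hess} the last terms therefore add up to
$$
-24\mu\,\big(|v_1|^2+|v_2|^2\big)-4\mu\,|w|^2\;\geq\;-24\mu\,|v|^2\ .
$$
Finally the first terms add up to at least $2(n+2)\mu(2-\mu)$, by \eqref{bochner} and Lemma \ref{reaction} with $\e=0$. The choice $v=\nabla\mu/(6\mu)$ completes the proof.
\qed

\section{A Sharp Integral Inequality}

A compact orbifold with a lower Ricci bound satisfies the corresponding Riemannian curvature--dimension condition \cite{GKMS}. Hence the sharp Sobolev inequality of \cite{profeta} holds on it. In dimension $m$ and for $\Ric\geq\lambda g>0$ this inequality states that $\|u\|^2_{L^{2m/(m-2)}}\leq\|u\|^2_{L^2}+\frac{4(m-1)}{\lambda m(m-2)}\|\nabla u\|^2_{L^2}$ for Lipschitz functions $u$. In our case it becomes
\begin{equation}\label{sobolev}
\|u\|^2_{L^{4n/(2n-1)}}\;\leq\;\int u^2+\frac{3\,\theta}{4(n+2)}\int|\nabla u|^2\ ,
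\qquad\theta:=\frac{4n-1}{3n(2n-1)}\ .
\end{equation}
Note that $0<\theta<1$ for $n\geq2$. We first deal with the borderline case, following \cite{BS}.

\begin{Lemma}[The Borderline Case]\label{border}
If $\mu\equiv2$, then $M$ is locally isometric to a Wolf space.
\end{Lemma}

\proof
Consider $\varphi=2-h\geq0$ on the bundle of pairs $(I,X)$ with $|X|=1$ over the regular part of $M$. Its horizontal Laplacian is $Q(W)(X,IX,IX,X)-4(n+2)h$ by \eqref{bochner}. Let $\e$ be the length of the vertical gradient of $\varphi$ plus the negative part of the least eigenvalue of its vertical Hessian. This is a bounded function. Where $h\geq0$, Lemma \ref{reaction} bounds the horizontal Laplacian from above by $2(n+2)h(h-2)+C\e\leq C\e$. Where $h<0$, it is at most $C\varphi$, because $\varphi>2$ there. These are the hypotheses of the strict maximum principle for degenerate elliptic equations \cite[Corollary 9.7]{book}. It shows that the zero set of $\varphi$ is invariant under parallel transport.

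This zero set meets every fibre, and it contains no fibre since $\sum_ah(I_a,X)=0$. As $\Sp(n)\cdot\Sp(1)$ is transitive on the fibres, the holonomy group is a proper subgroup. The metric is locally irreducible \cite[14.45]{besse} and not Ricci--flat. By Berger's holonomy theorem it is locally symmetric.
\qed

\begin{Theorem}[Sharp Gap for the Bisectional Curvature]\label{first}
Let $M^{4n}$, $n\geq2$, be a compact quaternion--Kähler orbifold with $\kappa=8n(n+2)$ which is not locally isometric to $\H\P^n$. Then
\begin{equation}\label{phi}
\int\Big(1-\theta+\frac\theta2\,\mu\Big)^{2n}\;\geq\;1\ .
\end{equation}
In particular $\|1-k\|_{L^{2n}}\geq2$, and $\|1-k\|_{L^{2n}}=2$ holds if and only if $M$ is locally isometric to a Wolf space.
\end{Theorem}

\proof
For $\e>0$ the function $u_\e=(\mu+\e)^{1/3}$ is Lipschitz and semiconvex. Proposition \ref{kato} gives
$$
\Delta u_\e\;\geq\;\frac{2(n+2)}3\,(\mu+\e)^{-2/3}\,\mu\,(2-\mu)
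$$
almost everywhere on $\{\mu>0\}$. The same holds almost everywhere on $\{\mu=0\}$, where $u_\e$ is minimal. The singular part of the Laplacian of a semiconvex function is non--negative, so the inequality holds in the sense of distributions. Testing it with $u_\e$ yields
$$
\int|\nabla u_\e|^2\;\leq\;\frac{2(n+2)}3\int(\mu+\e)^{-1/3}\mu\,(\mu-2)\ .
$$
We insert this into \eqref{sobolev}, let $\e\to0$ and apply Hölder's inequality. For $u=\mu^{1/3}$ this gives
$$
\|u\|^2_{L^{4n/(2n-1)}}\;\leq\;\int\Big(1-\theta+\frac\theta2\mu\Big)u^2
\;\leq\;\Big\|1-\theta+\frac\theta2\mu\Big\|_{L^{2n}}\,\|u\|^2_{L^{4n/(2n-1)}}\ .
$$
Since $W\not\equiv0$ we have $u\not\equiv0$, and \eqref{phi} follows. By Minkowski's inequality and \eqref{compare},
$$
1\;\leq\;\Big\|1-\theta+\frac\theta2\mu\Big\|_{L^{2n}}
\;\leq\;1-\theta+\frac\theta2\|\mu\|_{L^{2n}}
\;\leq\;1-\theta+\frac\theta2\|1-k\|_{L^{2n}}\ .
$$
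Hence $\|1-k\|_{L^{2n}}\geq2$. In case of equality we have equality in Minkowski's inequality, so $\mu$ is constant. Then $\mu\equiv2$ and Lemma \ref{border} applies. The converse is Lemma \ref{wolfk}.
\qed

\section{Monotonicity and the Exponent Two}

Let $P_t=e^{t\Delta}$ be the heat semigroup on functions. We will often use the variable
$$
\tau\;:=\;1-e^{-4nt}\;\in\;(0,1)\ .
$$

\subsection{The monotonicity formula}
We call a symmetric $2$--tensor $\sigma$ {\it quaternionic} if $\sigma(I_aX,I_aY)=\sigma(X,Y)$ for $a=1,2,3$. The eigenspaces of such a tensor are sums of quaternionic lines. So \eqref{trace} implies
$$
\sum_{i,j}R(X,e_i,e_j,X)\,\sigma(e_i,e_j)\;=\;\tfrac12(\tr\sigma)|X|^2+4\sigma(X,X)\ .
$$
Consequently the Lichnerowicz Laplacian, with the same sign convention as $\Delta$, acts on quaternionic tensors by
\begin{equation}\label{lich}
\Delta_L\sigma\;=\;\Delta\sigma+(\tr\sigma)\,g-4n\,\sigma\ .
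\end{equation}
The point is that $W$ does not appear in this formula.

\begin{Proposition}[Monotonicity Formula]\label{mono}
Let $\sigma\geq0$ be a smooth quaternionic tensor with $\dv\sigma=\frac14\,d\,\tr\sigma$. Then $\tau^2P_t(\tr\sigma)$ is non--decreasing in $t$ at every point of $M$.
\end{Proposition}

\proof
The hypotheses are preserved if we add $\e g$ to $\sigma$, so we may assume $\sigma\geq\e g$ with $\e>0$. Let $S$ be the solution of $\partial_tS=\Delta S$ with initial value $\sigma$. It is quaternionic, it satisfies $S\geq\e g$, and its trace is $f:=P_t(\tr\sigma)$. Put $\omega=e^{4nt}$. By \eqref{lich} the tensor
$$
\sigma_t\;=\;\omega^{-1}S+\frac{1-\omega^{-1}}{4n}\,f\,g
$$
solves $\partial_t\sigma_t=\Delta_L\sigma_t$, and its trace is $f$. On an Einstein space $\Delta_L$ commutes with the divergence. So the $1$--form $\dv\sigma_t-\frac14df$ solves the Hodge heat equation with initial value zero, and hence vanishes. This means
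\begin{equation}\label{divS}
\dv S\;=\;\frac{(n-1)\,\omega+1}{4n}\;df\ .
\end{equation}

On $TM\times[0,\infty)$ we consider the function
$$
Z(X,t)\;=\;S(X,X)+2\beta\,df(X)+\gamma\,\Delta f+\delta f
$$
with the coefficients
$$
\beta=\frac{\sqrt\omega\,(\omega-1)}{8n}\ ,\qquad
\gamma=\frac{(\omega-1)^2}{16n^2}\ ,\qquad
\delta=\frac{\omega-1}{2n}\ .
$$
These vanish at $t=0$ and solve
\begin{equation}\label{ode}
\beta'-2(n+2)\beta=\sqrt\omega\;\frac{(n-1)\omega+1}{2n}\ ,\qquad
\gamma'=4\sqrt\omega\,\beta\ ,\qquad\delta'=2\omega\ .
\end{equation}

We claim that $Z\geq0$. Otherwise there are $T,\e'>0$ such that $Z+\e't$ is negative somewhere on $TM\times[0,T]$. Since $S\geq\e g$, it attains its minimum on this set, say at $X\in T_pM$ and $t_0$, and $t_0>0$. Extend $X$ to a time--independent vector field in a chart, with $\nabla X=\sqrt{\omega(t_0)}\,\id$ and $\Delta X=0$ at $p$. At $(p,t_0)$ we compute, using Bochner's formula in the second line,
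\begin{align*}
(\partial_t-\Delta)\big(S(X,X)\big)&=-4\sqrt\omega\,(\dv S)(X)-2\omega f\ ,\\
(\partial_t-\Delta)\big(df(X)\big)&=-2(n+2)\,df(X)-2\sqrt\omega\,\Delta f\ .
\end{align*}
Both $f$ and $\Delta f$ solve the heat equation. With \eqref{divS} and \eqref{ode} all terms cancel, and we get $(\partial_t-\Delta)(Z+\e't)=\e'>0$ at $(p,t_0)$. This is impossible at a minimum, and the claim follows.

For $X=0$ the claim says $\partial_tf+\frac{8n}{\omega-1}f\geq0$. Since $\partial_t\log\tau^2=\frac{8n}{\omega-1}$, this is the assertion.
\qed

\medskip
We apply this to $\sigma_{ij}=\sum_{a,b,c}W_{iabc}W_{jabc}$. This tensor is non--negative with trace $|W|^2$. It is quaternionic because $W(I_aX,I_aY,\cdot,\cdot)=W(X,Y,\cdot,\cdot)$. Moreover $W$ is divergence free and satisfies the second Bianchi identity, so
$$
(\dv\sigma)_j=\sum W_{iabc}\nabla_iW_{jabc}=\tfrac12\sum W_{iabc}\nabla_jW_{iabc}=\tfrac14\nabla_j|W|^2\ .
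$$
Therefore
\begin{equation}\label{monoW}
\tau^2\,P_t|W|^2\quad\text{is non--decreasing in $t$, with limit}\quad\int|W|^2\ .
\end{equation}

\subsection{The $L^2$--gap}
Equations \eqref{bochner} and \eqref{qnorm} and the ordinary Kato inequality give $(4n-\Delta)|W|\leq3|W|^2$ in the weak sense. Applying the positive operator $(4n-\Delta)^{-1}=\int_0^\infty e^{-4nt}P_t\,dt$ we obtain
\begin{equation}\label{duhamel}
|W|\;\leq\;\frac3{4n}\int_0^1P_t|W|^2\;d\tau\ .
\end{equation}
We combine this with the elementary inequality
\begin{equation}\label{elem}
\int_0^1\min\Big(m^2,\frac{a^2}{\tau^2}\Big)\,d\tau\;<\;2ma\qquad(m,a>0)\ ,
\end{equation}
whose right hand side is the integral over $(0,\infty)$.

\begin{Theorem}[Gap for the Hyperkähler Part]\label{gap}
Let $M^{4n}$, $n\geq2$, be a compact quaternion--Kähler orbifold with $\kappa=8n(n+2)$. Then either $W\equiv0$ or
$$
\int|W|^2\;>\;\frac49\,n^2\ .
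$$
\end{Theorem}

\proof
Suppose $m=\max|W|>0$ and put $a=\|W\|_{L^2}$. By the maximum principle and \eqref{monoW} we have $P_t|W|^2\leq\min(m^2,a^2/\tau^2)$. So \eqref{duhamel} and \eqref{elem} give $m<\frac3{2n}\,ma$.
\qed

\medskip
By \eqref{compare} this also gives a dimensional lower bound for $\|1-k\|_{L^p}$ for every $p\geq2$. The theorem has the following consequence for smooth manifolds.

\begin{Corollary}[Gap for $3$--Sasakian Manifolds]
Let $N^{4n+3}$, $n\geq2$, be a compact connected $3$--Sasakian manifold, and let $R_1$ be the curvature tensor of constant sectional curvature one. Then either $R=R_1$ or the mean of $|R-R_1|^2$ exceeds $\frac{16}9n^2$.
\end{Corollary}

\proof
The manifold $N$ is a Riemannian submersion with totally geodesic fibres over a quaternion--Kähler orbifold of scalar curvature $16n(n+2)$, see \cite{BGM}. The tensor $R-R_1$ vanishes on the Reeb fields, and by O'Neill's formulas it is the pull--back of $W$. Now apply Theorem \ref{gap} to twice the metric of the base.
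\qed

\subsection{Mean and variance}
The monotonicity formula also shows that the lower bound $k\geq-1$ controls the full curvature even if it holds only approximately in $L^2$. We write $x_+=\max(x,0)$.

\begin{Proposition}[Curvature Bound]\label{sup}
There are constants $\delta_n,\Lambda_n>0$, depending only on $n$, such that $\int(-1-k)_+^2\leq\delta_n$ implies $|W|\leq\Lambda_n$ on $M$.
\end{Proposition}

\proof
By \eqref{compare} we have $|W|^2\leq2A_n^2\big(4+(-1-k)_+^2\big)$. Put $B=\sqrt{10}\,A_n$ and $\tau_0=\min(\frac12,\frac n{3B})$, and let $t_0$ be the time corresponding to $\tau_0$. The Sobolev inequality \eqref{sobolev} bounds the norm of $P_{t_0}:L^1\to L^\infty$ by a constant depending only on $n$, see \cite[Section 2.4]{davies}. Let $\delta_n$ be the inverse of this constant.

The hypothesis then gives $P_{t_0}|W|^2\leq B^2$. Hence $P_t|W|^2\leq B^2$ for $t\geq t_0$. For $t\leq t_0$ we have $P_t|W|^2\leq B^2\tau_0^2/\tau^2$ by \eqref{monoW}. With $m=\max|W|$ it follows from \eqref{duhamel} and \eqref{elem} that
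$$
m\;\leq\;\frac3{4n}\big(B^2+2mB\tau_0\big)\;\leq\;\frac{3B^2}{4n}+\frac m2\ .
$$
So we can take $\Lambda_n=3B^2/(2n)$.
\qed

\begin{Theorem}[Mean Quaternionic Bisectional Curvature]\label{second}
For every $n\geq2$ there is a constant $C_n$ with the following property. If $M^{4n}$ is a compact quaternion--Kähler orbifold with $\kappa=8n(n+2)$ which is not locally isometric to $\H\P^n$, then
$$
\bar k\;\leq\;-1\;+\;C_n\int(k-\bar k)^2\ .
$$
Equality holds if and only if $M$ is locally isometric to a Wolf space.
\end{Theorem}

\proof
Put $v=\int(k-\bar k)^2$. We first show that $\bar k>-1$ implies $\bar k+1\leq Cv$ with a constant $C$ depending only on $n$. Since $k\leq1$, this is clear for $v>\delta_n$. Let $v\leq\delta_n$. As $(-1-k)_+\leq|k-\bar k|$, Proposition \ref{sup} applies, and $1-k$ takes its values in $[0,\Lambda_n]$.

The function $\Phi(s)=(1-\theta+\frac\theta2s)^{2n}$ is increasing and convex on $[0,\infty)$, with $\Phi(0)<1=\Phi(2)$. Let $C'$ be the maximum of $\frac12\Phi''$ on $[0,\Lambda_n]$. We use in turn \eqref{phi} with \eqref{compare}, Taylor's formula at $1-\bar k$, and convexity on $[0,2]$:
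$$
1\;\leq\;\int\Phi(1-k)\;\leq\;\Phi(1-\bar k)+C'v
\;\leq\;1-\frac{1-\Phi(0)}2\,(\bar k+1)+C'v\ .
$$
This proves the claim.

With $C_n=2C$ the inequality of the theorem is therefore strict for $\bar k>-1$. For $\bar k\leq-1$ it holds trivially, with equality only if $k\equiv-1$. By Theorem \ref{first} and Lemma \ref{wolfk} this happens exactly if $M$ is locally isometric to a Wolf space.
\qed

\section{Weighted Grassmannians}\label{examples}

We test our results on the orbifolds of Galicki and Lawson \cite{GL}. Let $I,J,K$ act on $\H^{n+2}$ from the right. For positive rational weights $w=(w_0,\ldots,w_{n+1})$ we put
$$
Az=(iw_0z_0,\ldots,iw_{n+1}z_{n+1})\ ,\qquad
\nu(z)=\sum_jw_j\,\bar z_j\,i\,z_j\;\in\;\Im\H\ .
$$
Let $N_w$ be the zero set of $\nu$ in the unit sphere. Its quotient $M_w$ by $\Sp(1)$ and the circle generated by the vector field $V=Az$ is a compact quaternion--Kähler orbifold. For $w=(1,\ldots,1)$ it is the Wolf space $\Gr_2(\C^{n+2})$.

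\subsection{The curvature}
The normal space of $N_w$ in the sphere is spanned by the vectors $I_aV$, the vertical space is spanned by $V$ and the vectors $I_az$, and the horizontal space is $(z\H\oplus V\H)^\perp$. For orthonormal horizontal vectors $X,Y$ the formulas of Gauss and O'Neill give the sectional curvature of the submersion metric as
$$
1+3\sum_ag(I_aX,Y)^2+\frac{3g(AX,Y)^2+\sum_a\big(g(I_aAX,X)\,g(I_aAY,Y)-g(I_aAX,Y)^2\big)}{|V|^2}\ .
$$
For $Y=IX$ this equals $4+|V|^{-2}(4x_1^2-2x_2^2-2x_3^2)$, where $x_a=g(AX,I_aX)$ and $\sum_ax_a^2=|\nu(X)|^2$. We equip $M_w$ with twice the submersion metric, which has $\kappa=8n(n+2)$. Then $h=|V|^{-2}(2x_1^2-x_2^2-x_3^2)$, and maximizing over $I$ and $X$ gives
\begin{equation}\label{muw}
\mu([z])\;=\;\frac2{|V|^2}\,\max\big\{\,|\nu(X)|^2\;:\;|X|=1,\ X\perp z\H\oplus V\H\,\big\}\ .
\end{equation}
Since $h$ determines $W$, the functions $k$ and $\mu$ are given by expressions which are continuous in $(z,w)$ wherever $V\neq0$.

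On $\Gr_2(\C^{n+2})$ the curvature operator is $2(n+2)$ on the Kähler form and vanishes on the complement of $\mathfrak u(n)$ in $\mathfrak{sp}(n)$, while $R^{\H\P}$ acts by $2$ on $\mathfrak{sp}(n)$. So the trace free operator $W$ on $\mathfrak{sp}(n)$ has the eigenvalues $2(n+1)$, $2$, $-2$ with multiplicities $1$, $n^2-1$, $n^2+n$. This gives $|W|^2=48n(n+1)$. The bound of Theorem \ref{gap} is thus optimal up to a factor independent of $n$.

\subsection{Optimality of the threshold and the exponent}

\begin{Theorem}[Extremal Families]\label{sharp}
Let $n\geq2$, and let $\e$ tend to zero through positive rational numbers.
\begin{enumerate}
\item For $w=(1+\e,1,\ldots,1)$ the orbifolds $M_w$ are not locally symmetric, and $k\to-1$ uniformly.
\item For $w=(1,1,\e,\ldots,\e)$ the orbifolds $M_w$ are not locally isometric to $\H\P^n$, and $\|W\|_{L^p}\to0$ and $\|1-k\|_{L^p}\to0$ for every $p<2$.
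\end{enumerate}
\end{Theorem}

\proof
In the first case $k\to-1$ uniformly, by continuity in $(z,w)$ and Lemma \ref{wolfk}. At $z=(0,1,j,0,\ldots,0)/\sqrt2$ the horizontal space is spanned by the coordinates other than $z_1,z_2$. So \eqref{muw} gives $\mu=2(1+\e)^2$ and hence $k<-1$ at this point. By Lemma \ref{wolfk} the orbifold is not locally symmetric.

In the second case we have $\mu=2\e^2>0$ at $z=(1,j,0,\ldots,0)/\sqrt2$. By \eqref{compare} and Hölder's inequality it remains to show that $\int\mu^p\to0$ for $1\leq p<2$. Write $z=(z',z'')\in\H^2\oplus\H^n$ and fix $\eta>0$.

At $\e=0$ and $z'\neq0$ the equation $\nu(z)=0$ says that $\H^2$ is the orthogonal sum of $z'\H$ and $V\H$. A horizontal vector $X$ then has $X'\in z'\H$, and so $\nu(X)=0$. Thus the right hand side of \eqref{muw} vanishes at $\e=0$. By compactness $\mu\to0$ uniformly on $\{|z'|\geq\eta\}$.

To estimate the remaining part, note that the gradients of the three components of $\nu$ are orthogonal of length $2|V|$, and that the volume of a generic orbit is proportional to $|V|$. By the coarea formula the Riemannian measure of $M_w$ is proportional to the image of the measure $|V|^2\delta(\nu)$ on the unit sphere, where $\delta$ is the Dirac distribution on $\Im\H$. The mass of this measure stays bounded away from zero, because $0$ is a regular value of $\nu$ on $\{z'\neq0\}$ also for $\e=0$.

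By \eqref{muw} we have $\mu^p|V|^2\leq2^p|V|^{2-2p}\leq2^p|z'|^{2-2p}$ for $\e\leq1$. Using homogeneity to pass from the sphere to the ball, we find
$$
\int_{\{|z'|\leq\eta\}}\mu^p\;\leq\;C\,\sup_{\xi\in\Im\H}\;
\int_{z'\in\H^2,\;|z'|\leq\eta}|z'|^{2-2p}\;\delta(\bar z_0iz_0+\bar z_1iz_1-\xi)\;dz'
$$
with $C$ independent of $\e$ and $\eta$. The map $z_0\mapsto y=\bar z_0iz_0$ satisfies $|y|=|z_0|^2$ and sends Lebesgue measure to a multiple of $dy/|y|$ on $\Im\H$. So the last integral is a multiple of
$$
\int_{|y|+|\xi-y|\leq\eta^2}\frac{(|y|+|\xi-y|)^{1-p}}{|y|\,|\xi-y|}\,dy
\;\leq\;\int_{|y|,\,|\xi-y|\leq\eta^2}\big(|y|\,|\xi-y|\big)^{-\frac{1+p}2}dy\ .
$$
By the Cauchy--Schwarz inequality this is at most $\int_{|y|\leq\eta^2}|y|^{-1-p}dy=\frac{4\pi}{2-p}\,\eta^{4-2p}$. Letting first $\e$ and then $\eta$ tend to zero completes the proof.
\qed

\medskip
The first family shows that no bound $k\geq-1-\e$ with $\e>0$ implies local symmetry. The second shows that Theorem \ref{gap} has no analogue for $p<2$. Along it $\bar k\to1$ and $\int|k-\bar k|^p\to0$ for all $p<2$. Hence Theorem \ref{second} fails, for every choice of the constant, if the variance is replaced by a lower moment.

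\end{document}
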